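\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Critical widths and optimal stickiness\\ for nonlocal minimal surfaces in a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study minimizers of the $s$-perimeter in a cylinder of~$\R^n$ whose exterior datum is the complement of a slab. Dipierro, Onoue and Valdinoci proved that they fill the cylinder for thin slabs and are disconnected for thick ones. We show that in the plane, for every~$s\in(0,1)$, a single critical width separates these two behaviors. The same holds in every dimension for small~$s$. It fails for~$n\ge3$ and~$s$ close to~$1$: there the minimizers have a neck for a whole interval of widths, and we determine exactly the width at which they leave the wall. We also find the asymptotics of the critical widths as~$s\to0$ and~$s\to1$.

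Finally, we prove that the minimizers stick to the wall for every width and in every dimension. For a large half-width~$M$, the contact region has height comparable to~$M^{-2s/(1-s)}$.
\end{abstract}

\section{Introduction}

The fractional perimeter of Caffarelli, Roquejoffre and Savin~\cite{CRS} measures the interaction of a set with its complement through the kernel~$|x-y|^{-n-s}$. After normalization it tends to the classical perimeter as~$s\to1$, see~\cite{Dav,ADM,CV}, while for small~$s$ it is governed by the far-away data, see~\cite{BLV,DPPP}. Its minimizers may adhere to the boundary of the domain, even a convex one. This phenomenon, called stickiness, was discovered in~\cite{DSV17}. It is generic for planar graphs~\cite{DSV20}, and the trace of a sticky graph is now known to be regular~\cite{DSV26}.
\medskip

A basic test case is the nonlocal version of the soap film spanning two coaxial circles, proposed by Dipierro, Onoue and Valdinoci in~\cite{DOV}. Their results concern circles that are very close or very far apart. The purpose of this paper is to describe the transition between these regimes and to find the true size of the sticky region.

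The setting is the following. Let~$n\ge2$ and~$s\in(0,1)$, and put
$$K(z):=|z|^{-n-s},\qquad L(A,B):=\int_A\int_BK(x-y)\,dy\,dx,$$
$$P_s(E;O):=L(E\cap O,E^c)+L(E\setminus O,O\setminus E),\qquad P_s(E):=L(E,E^c).$$
Sets are identified up to null sets, and boundaries are understood in the measure-theoretic sense. Writing~$x=(x',x_n)\in\R^{n-1}\times\R$, for~$M>0$ we let
$$\Omega:=\{|x'|<1\},\qquad E_0:=\{|x_n|>M\}.$$
By a \emph{minimizer} we mean a set~$E_M$ that agrees with~$E_0$ outside~$\Omega$ and minimizes~$P_s(\cdot\,;O)$, with respect to its own values outside~$O$, for every bounded Lipschitz open set~$O\subset\Omega$. Minimizers exist~\cite{Lom}, but they need not be unique.

Theorems~1.1 and~1.2 of~\cite{DOV} state that~$E_M=E_0\cup\Omega$ for small~$M$ and that~$E_M$ is disconnected for large~$M$. For~$n=2$ and large~$M$, Proposition~4.1 there shows that~$E_M$ sticks to~$\partial\Omega$ along a height of at least~$c_\eps M^{-(2+\eps)s/(1-s)}$, for any~$\eps>0$. Related questions have since been studied for the fractional area of hypersurfaces with boundary~\cite{Ono} and for Ising models~\cite{DSaV}. We are not aware of any result on intermediate widths in the present problem, or of any improvement of this stickiness bound.
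\medskip

We first define the critical widths.

\begin{theorem}\label{T1}
Every minimizer has the form
\begin{equation}\label{profile}
E_M=E_0\cup\{|x_n|<M,\ |x'|<\rho(|x_n|)\},
\end{equation}
where~$\rho:[0,M)\to[0,1]$ is nondecreasing and right-continuous. There are~$0<M_1\le M_2<\infty$, depending only on~$n$ and~$s$, such that every minimizer satisfies the following.
\begin{itemize}
\item[(i)] If~$M<M_1$, then~$E_M=E_0\cup\Omega$.
\item[(ii)] If~$M_1<M<M_2$, then~$0<\rho(0)<1$.
\item[(iii)] If~$M>M_2$, then~$E_M$ does not meet~$\{|x_n|<M-M_2\}$, and so it is disconnected.
\end{itemize}
\end{theorem}

When~$0<\rho(0)<1$ we say that the minimizer has a \emph{neck}: it is connected but does not fill the cylinder. The main question is whether necks occur, or whether the two theorems of~\cite{DOV} hold with one and the same constant. In the plane the answer does not depend on~$s$.

\begin{theorem}\label{T2}
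If~$n=2$, then for every~$s\in(0,1)$
$$1\le M_1=M_2<2^{1/s}.$$
For every~$n\ge2$ there is~$s_0(n)>0$ such that~$M_1=M_2$ when~$s<s_0(n)$. Moreover, with~$\psi:=\Gamma'/\Gamma$,
\begin{equation}\label{lim0}
\lim_{s\to0}2^{-1/s}M_1=2\exp\Big(\psi\big(\tfrac12\big)-\psi\big(\tfrac{n-1}2\big)-\tfrac1{n-1}\Big).
\end{equation}
\end{theorem}

The limit in~\eqref{lim0} equals~$2/e$ for~$n=2$ and~$1/(2\sqrt e)$ for~$n=3$.

The plane is the only case in which~$M_1=M_2$ for all~$s$. To state this, let~$M_c$ be the unique value of~$M$ for which the nonlocal mean curvature of~$E_0\cup\Omega$ vanishes at~$e_1$; see~\eqref{Mc} for the explicit equation. Let~$M_{\rm cl}$ be the infimum of the values of~$M$ for which the two flat discs solve the classical least area problem. Thus~$M_{\rm cl}=1$ when~$n=2$.

\begin{theorem}\label{T3}
For every~$n\ge3$ there is~$s_1(n)<1$ such that
$$M_1=M_c<M_2\qquad\text{when }s>s_1(n).$$
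Moreover,
\begin{equation}\label{lim1}
\lim_{s\to1}\frac{M_1}{1-s}=\frac2{n-2},\qquad\lim_{s\to1}M_2=M_{\rm cl}.
\end{equation}
The second limit also holds for~$n=2$.
\end{theorem}

These necks are minimizing analogues, inside a cylinder, of the entire stationary catenoids constructed in~\cite{DPW}. For~$n\ge3$ and~$s_0(n)\le s\le s_1(n)$ we do not decide whether~$M_1=M_2$.

The last result concerns the height of the band along which a minimizer adheres to the wall,
$$j(E_M):=\big|\{t\in(0,M):\ \rho(t)=1\}\big|.$$

\begin{theorem}\label{T4}
For every~$n\ge2$ and~$s\in(0,1)$ there are~$c,C>0$ such that, for every~$M>0$ and every minimizer,
$$c\min\big\{M,M^{-\frac{2s}{1-s}}\big\}\le j(E_M)\le C\min\big\{M,M^{-\frac{2s}{1-s}}\big\}.$$
\end{theorem}

This removes the loss~$\eps$ and the restriction~$n=2$ from the bound of~\cite{DOV}, and shows that the resulting exponent is optimal.
\medskip

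The proofs in~\cite{DOV} rely on sliding barriers, whereas ours mostly compare energies. Theorem~\ref{T1} follows from standard rearrangements, used in a similar way for periodic sets in~\cite{CCM}, and from a known comparison principle, see~\cite{DFV}. Planar necks are excluded by stretching the dent that they leave in the strip. In higher dimensions we use the foliation by coaxial cylinders, following the calibration method of Cabr\'e~\cite{Cab} and Pagliari~\cite{Pag}. Theorem~\ref{T4} comes from horizontal dilations, in the spirit of Pohozaev identities such as the one in~\cite{RS}.

Sections~\ref{S1}--\ref{S4} prove the four theorems in order. Section~\ref{S5} describes what happens at~$M=M_1$.

\section{Proof of Theorem~\ref{T1}}\label{S1}

Throughout the paper~$d:=n-1$, $B'$ is the unit ball of~$\R^d$, $\omega:=|B'|$ and~$Q:=B'\times(-M,M)$. We extend the profile~$\rho$ evenly, and by~$1$ for~$|t|\ge M$. We set~$\kappa:=\int_{\{z_n>1\}}K$ and, for~$|x_n|<M$,
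$$V(x_n):=\int_{E_0}K(x-y)\,dy=\frac{\kappa}{(M-x_n)^{s}}+\frac\kappa{(M+x_n)^{s}},\qquad
U(x):=\int_{E_0\setminus\Omega}K(x-y)\,dy.$$

Every minimizer contains~$E_0$, see~\cite[formula~(2.1)]{DOV}. It can therefore be written as~$E_0\cup D$ with~$D\subset Q$, and we put~$A:=Q\setminus D$. Its energy, relative to that of~$E_0$ and to that of~$E_0\cup\Omega$ respectively, is
\begin{equation}\label{EJ}
\begin{split}
\cE(D)&:=P_s(D)-2\int_DV(x_n)\,dx,\\
J(A)&:=\cE(D)-\cE(Q)=P_s(A)-2L(A,E_0^c\setminus\Omega).
\end{split}
\end{equation}
So~$D$ minimizes~$\cE$ and~$A$ minimizes~$J$ among subsets of~$Q$. In particular~$\cE(D)\le0$ and~$J(A)\le0$. Conversely, if~$D$ minimizes~$\cE$, then~$E_0\cup D$ is a minimizer, because it differs from one only in~$Q$ and has the same energy.

The next lemma is~\cite[Corollary~2.2]{DFV}. We recall its short proof.

\begin{lemma}\label{comp}
Let~$E$ and~$F$ minimize~$P_s(\cdot\,;O)$ in a bounded Lipschitz open set~$O$, with~$E\setminus O\subset F\setminus O$. Then~$E\subset F$ or~$F\subset E$. If the exterior data differ, then~$E\subset F$.
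\end{lemma}

\begin{proof}
Since~$E\setminus F\subset O$,
$$P_s(E\cap F;O)+P_s(E\cup F;O)+2L(E\setminus F,F\setminus E)=P_s(E;O)+P_s(F;O).$$
The sets~$E\cap F$ and~$E\cup F$ compete with~$E$ and~$F$ respectively. Hence~$L(E\setminus F,F\setminus E)=0$, and one of these two sets is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{comp}, two minimizers of~$\cE$ with the same volume coincide.

Replace each horizontal section of~$D$ by the centered ball of the same measure. This preserves~$|D|$ and~$\int_DV$. It does not increase~$P_s(D)$, by the Riesz rearrangement inequality~\cite[Theorem~3.7]{LL} applied to each pair of sections. Hence the horizontal sections of~$D$ are already centered balls.

Likewise, replace each vertical section of~$A$ by the centered interval of the same length. By the same inequality, $P_s(A)$ does not increase and~$L(A,E_0^c\setminus\Omega)$ does not decrease. Hence~$A=\{x'\in B',\ |x_n|<u(x')\}$ for some function~$u$. Then~\eqref{profile} holds with~$\rho$ defined by~$\omega(1-\rho(t)^d)=|\{u>t\}|$, and this function is nondecreasing and right-continuous.

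Now let~$M<M'$ and~$0\le\tau\le M'-M$, and take minimizers~$E_M$, $E_{M'}$ with profiles~$\rho_M$, $\rho_{M'}$. Lemma~\ref{comp} in~$B'\times(-M',M')$ gives
\begin{equation}\label{mono}
E_{M'}\subset E_M+\tau e_n.
\end{equation}
Taking~$\tau=M'-M$ and using right-continuity, we get
\begin{equation}\label{mono2}
\rho_{M'}(0)\le\rho_{M'}(M'-M)\le\rho_M(0).
\end{equation}
Let~$M_1$ be the supremum of the~$M$ for which some minimizer has~$\rho(0)=1$. Let~$M_2$ be the supremum of the~$M$ for which some minimizer has~$\rho(0)>0$. The two theorems of~\cite{DOV} recalled above give~$0<M_1\le M_2<\infty$. Claims~(i) and~(ii) follow from~\eqref{mono2}. If~$M_2<M<M'$, then~\eqref{mono2} gives~$\rho_{M'}(M'-M)=0$, and letting~$M\downarrow M_2$ proves~(iii).
\end{proof}

We end this section with some formulas for later use. The nonlocal mean curvature of~$\Omega$ is
$$h:=2\int_{\{y_1<1\}\setminus\Omega}K(e_1-y)\,dy.$$
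Integrating first in the last variable and then in polar coordinates of~$\R^d$, both here and in~$\kappa=\int_{\{z_1>1\}}K$, we find
\begin{equation}\label{gamma}
\gamma:=\frac h{2\kappa}=\frac{\int_{S^{d-1}}|2\theta_1|^{-s}\,d\theta}{\int_{S^{d-1}}|\theta_1|^s\,d\theta}
=2^{-s}\,\frac{\Gamma(\frac{1-s}2)\,\Gamma(\frac{d+s}2)}{\Gamma(\frac{1+s}2)\,\Gamma(\frac{d-s}2)}.
\end{equation}
The function~$U$ is radial in~$x'$ and satisfies
\begin{equation}\label{U}
U(x',0)\le U(x',t)\le V(t),\qquad U(e_1+te_n)\ge\tfrac12V(t).
\end{equation}
The first inequality holds because~$\int_{-M}^MK(x'-y',t-y_n)\,dy_n$ is largest at~$t=0$. The last one holds because~$\Omega\subset\{y_1<1\}$.

As a function of~$M$, $U(e_1)$ is continuous, strictly decreasing, and lies between~$\kappa M^{-s}$ and~$2\kappa M^{-s}$. The curvature of~$E_0\cup\Omega$ at~$e_1$ is~$h-2U(e_1)$. Thus~$M_c$ is the unique solution of
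\begin{equation}\label{Mc}
2U(e_1)=h,\qquad\text{and}\qquad 1\le\gamma M_c^s\le2.
\end{equation}

\begin{lemma}\label{cal}
For a bounded measurable set~$A\subset\Omega$, let
$$\cI(A):=\int_A\int_{\{y\in\Omega\setminus A:\ |y'|>|x'|\}}K(x-y)\,dy\,dx.$$
Then~$P_s(A)-2L(A,\Omega^c)=2\cI(A)-h\int_A|x'|^{-s}\,dx$. In particular, for~$A\subset Q$,
\begin{equation}\label{J}
J(A)=2\cI(A)+\int_A\big(2U(x)-h|x'|^{-s}\big)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Use a subscript~$k$ for quantities computed with the kernel~$K_k:=\min\{K,k\}$, and let
$$H_k(x):=\int_{\R^n}\operatorname{sgn}(|y'|-|x'|)\,K_k(x-y)\,dy.$$
By reflection, $H_k(x)$ is twice the integral of~$K_k(x-y)$ over~$\{|y'|>|x'|,\ (y'-x')\cdot x'<0\}$. So it increases to~$h|x'|^{-s}$ as~$k\to\infty$. In~$\int_AH_k$ the pairs in~$A\times A$ cancel, and therefore
$$L_k(A,\Omega\setminus A)+\int_AH_k=L_k(A,\Omega^c)+2\cI_k(A).$$
We conclude by monotone convergence, since~$L(A,\Omega^c)$ and~$\int_A|x'|^{-s}$ are finite.
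\end{proof}

Finally, for fixed~$a<b$ let~$\Sigma_\lambda:=\{\lambda<|x'|<1\}$ and~$R_\lambda:=\Sigma_\lambda\cap\{a<x_n<b\}$. Then
\begin{equation}\label{ring}
\cI(R_\lambda)\le L(R_\lambda,\Sigma_\lambda\setminus R_\lambda)=o(1-\lambda)\qquad\text{as }\lambda\uparrow1.
\end{equation}
Indeed, if~$x\in R_\lambda$ and~$r:=\min\{x_n-a,b-x_n\}$, the integral of~$K(x-\cdot)$ over~$\Sigma_\lambda\setminus R_\lambda$ is at most~$C\min\{r^{-s},(1-\lambda)r^{-d-s}\}$, and dominated convergence applies.

\section{Proof of Theorem~\ref{T2}}\label{S2}

\subsection*{The planar case}

Let~$n=2$. We claim that
\begin{equation}\label{noneck}
\text{no minimizer has a neck if }M\le M_c.
\end{equation}
For~$\tau\ne0$ define
$$G_\tau(y):=\int_0^{|y|}(|y|-z)K(z,\tau)\,dz,\qquad N_\tau(y):=y\int_\R K(z,\tau)\,dz-2G_\tau(y).$$
For~$y\ge0$ we have~$N_\tau'(y)=2\int_y^\infty K(z,\tau)\,dz$. For~$a,b\ge0$,
$$\int_{-a}^a\int_{-b}^bK(x-y,\tau)\,dy\,dx=2G_\tau(a+b)-2G_\tau(a-b).$$
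Let~$D=\{|x_2|<M,\ |x_1|<\rho(x_2)\}$. We write~$\cE(D)=L(D,E_0^c\setminus D)-\int_DV$ and symmetrize in the two heights~$t,t'$. This gives
$$\cE(D)=\iint\Big[2G_{t-t'}\big(\rho(t)-\rho(t')\big)+N_{t-t'}\big(\rho(t)+\rho(t')\big)\Big]dt\,dt'-2\int\rho V\,dt,$$
where~$t$ and~$t'$ range over~$(-M,M)$. By Taylor's formula, for~$0\le y\le2$,
$$N_\tau(2-y)=N_\tau(2)-yN_\tau'(2)-2W_\tau(y),\qquad W_\tau(y):=\int_0^y(y-z)K(2-z,\tau)\,dz.$$
Hence, in terms of~$w:=1-\rho$, the energy~$J(Q\setminus D)$ equals
\begin{equation}\label{Jw}
J[w]:=2\iint\Big[G_{t-t'}\big(w(t)-w(t')\big)-W_{t-t'}\big(w(t)+w(t')\big)\Big]dt\,dt'+2\int\beta w\,dt,
\end{equation}
where
$$\beta(t):=V(t)-2\int_{-M}^M\int_2^\infty K(z,t-t')\,dz\,dt'=2U(1,t)-h.$$
If~$M\le M_c$, then~$\beta\ge0$ by~\eqref{U} and~\eqref{Mc}.

Suppose that a minimizer has a neck. Then~$w>0$ near~$0$ and~$\max w=w(0)<1$. Choose~$\lambda>1$ with~$\lambda w(0)<1$, so that~$\lambda w$ is admissible. Since~$K(z,\tau)$ is strictly decreasing in~$|z|$,
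\begin{align*}
G_\tau(\lambda y)&=\lambda^2\int_0^{|y|}(|y|-z)K(\lambda z,\tau)\,dz\le\lambda^2G_\tau(y),\\
W_\tau(\lambda y)&=\lambda^2\int_0^y(y-z)K(2-\lambda z,\tau)\,dz>\lambda^2W_\tau(y)\qquad\text{if }0<\lambda y<2.
\end{align*}
Also~$\lambda\beta w\le\lambda^2\beta w$, and all the terms in~\eqref{Jw} are finite. As~$J[w]\le0$, we obtain
$$J[\lambda w]<\lambda^2J[w]\le J[w].$$
This contradicts minimality and proves~\eqref{noneck}.

Next we show that
\begin{equation}\label{order}
M_1<2^{1/s}<M_c.
\end{equation}
For~$M=2^{1/s}$,
$$\cE(Q)>L(Q,\Omega^c)-2\int_QV=\frac{2^{1-s}\kappa}{1-s}\,|Q|\,(1-2M^{-s})=0.$$
By continuity~$\cE(Q)>0$ also for slightly smaller~$M$, which gives the first inequality. For~$M=2^{1/s}$ we also have
$$U(e_1)=V(0)-\int_{E_0\cap\Omega}K(e_1-y)\,dy\ge2\kappa M^{-s}-\frac{4M^{-1-s}}{1+s}>\kappa-1.$$
Now~$\kappa=\frac1s\int_{-\pi/2}^{\pi/2}\cos^s\theta\,d\theta\ge\frac2s$ and~$1-2^{-s}\ge\frac s2$. Hence~$\kappa-1\ge2^{-s}\kappa=h/2$, and the second inequality follows.

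If~$M_1<M_2$, then Theorem~\ref{T1}(ii) and~\eqref{order} would produce a neck for some~$M<M_c$. Thus~$M_1=M_2$ by~\eqref{noneck}.

Suppose finally that~$M_2<1$, and let~$E$ be a minimizer for~$M=1$. The set~$F:=\{(x_2,x_1):x\notin E\}$ minimizes~$P_s(\cdot\,;Q)$ in the square~$Q$, with exterior datum~$E_0\cap\Omega$. So~$F\subset E$ by Lemma~\ref{comp}. But by Theorem~\ref{T1}(iii) a small disc centered at the origin lies in~$E^c$, and hence also in~$F$. This contradiction shows that~$M_2\ge1$.

\subsection*{The asymptotics as $s\to0$}

In the rest of this section~$n\ge2$, $s\le\frac12$, and constants depend only on~$n$. Let~$\sigma:=|S^{n-1}|$. From~$2\kappa=\frac1s\int_{S^{n-1}}|\theta_n|^s\,d\theta$ and~\eqref{gamma},
$$\Lambda:=\frac{dh}{d-s}=\frac\sigma s+O(1),\qquad \log\gamma=s\Big(\psi\big(\tfrac d2\big)-\psi\big(\tfrac12\big)-\log2\Big)+O(s^2).$$
We define
$$\overline M:=\Big(\frac{4\kappa}\Lambda\Big)^{1/s}=\Big(\frac{2(1-s/d)}\gamma\Big)^{1/s}.$$
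Then~$2^{-1/s}\overline M$ tends to the right-hand side of~\eqref{lim0}, so we have to prove that~$M_1/\overline M\to1$.

Let~$M=\mu\overline M$ with~$\mu\in[\frac12,2]$. We have~$2V(0)=\Lambda\mu^{-s}$ and~$V(0)-U(x',0)\le CM^{-d}$. Therefore, as~$s\to0$, uniformly in~$\mu$ and for each fixed~$a>0$,
\begin{equation}\label{UV}
\inf_Q2U\ge\Lambda-\sigma\log\mu-o(1),\qquad\sup_{|t|\le a}2V(t)\le\Lambda-\sigma\log\mu+o(1).
\end{equation}
If~$2U\ge\Lambda-\eps$ in~$Q$ for some~$\eps\in\R$, then~\eqref{J} gives, for every minimizer,
\begin{equation}\label{slice}
0\ge\tfrac12J(A)\ge\cI(A)+\omega\int_0^M\Big[\Lambda(\rho^{d-s}-\rho^d)-\eps(1-\rho^d)\Big]dt.
\end{equation}
For fixed~$\mu<1$ and small~$s$ we may take~$\eps<0$. Then~$\rho\equiv1$, and so~$M_1\ge\mu\overline M$.

For fixed~$\mu>1$ we test with~$A_a:=B'\times(-a,a)$. The integral of~$K(x-\cdot)$ over~$\Omega\setminus A_a$ is at most~$C(a-|x_n|)^{-1/2}$ for~$x\in A_a$. Hence~$\cI(A_a)\le C\sqrt a$. By~\eqref{U}, \eqref{J} and~\eqref{UV},
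$$J(A_a)\le C\sqrt a-2a\omega\,(\sigma\log\mu-o(1)).$$
This is negative if we take~$a$ large and then~$s$ small. So~$M_1\le\mu\overline M$, and~\eqref{lim0} is proved.

\subsection*{Absence of necks for small $s$}

By Theorem~\ref{T1}(ii), it remains to show that, for small~$s$,
\begin{equation}\label{noneck2}
\text{no minimizer has a neck if }M_1\le M\le M_1+1.
\end{equation}
In this range~$\mu\to1$, so~\eqref{slice} holds with some~$\eps=\eps(s)>0$ tending to zero. Fix~$\eta\in(0,\frac14)$, to be chosen in terms of~$n$ only. Suppose that~$E=E_M$ has a neck. Let~$T:=\sup\{t\ge0:\rho(t)\le\eta\}$, with~$T:=0$ if this set is empty.

We first prove that~$T>1$. We have
$$\Lambda(\rho^{d-s}-\rho^d)\ge s\Lambda\rho^d\log(1/\rho)\ge2c_1\rho^d(1-\rho^d)$$
with~$c_1=c_1(n)>0$. Once~$\eps\le c_1\eta^d$, inequality~\eqref{slice} implies
\begin{equation}\label{epsT}
\cI(A)+\int_0^M\rho^d(1-\rho^d)\,dt\le C\eps T.
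\end{equation}
The left-hand side is positive for a neck, so~$T>0$. Let~$a:=\sup\{t\ge0:\rho(t)\le\frac14\}\ge T$. If~$\rho(a+1)\le\frac34$, the integral in~\eqref{epsT} is at least a constant~$c>0$. Otherwise
$$\{\tfrac14<|x'|<\tfrac12\}\times(a-\min\{T,1\},a)\subset A,\qquad\{\tfrac12<|x'|<\tfrac34\}\times(a+1,a+2)\subset\Omega\setminus A,$$
and so~$\cI(A)\ge c\min\{T,1\}$. In both cases~$c\min\{T,1\}\le C\eps T$, which forces~$T>1$ for small~$s$. Consequently
\begin{equation}\label{thin}
E\subset\{|y'|\le\eta\}\cup\big(\Omega\cap\{|y_n|\ge1\}\big)\cup E_0.
\end{equation}

We now slide a ball horizontally, as in~\cite[Section~3]{DOV}. The ball~$B_\eta(2\eta e_1)$ lies in~$E^c$, and the origin is interior to~$E$. Moving the center towards the origin, we find a first contact point~$q\in\partial E$, with~$|q'|\le\eta$ and~$|q_n|\le\eta$. At a point with an exterior tangent ball, the Euler--Lagrange inequality~\cite[Theorem~5.1]{CRS} states that
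\begin{equation}\label{EL}
H:={\rm p.v.}\int_{\R^n}(\chi_{E^c}-\chi_E)(y)\,K(q-y)\,dy\le0.
\end{equation}
Inside~$B_\eta(q)$, the tangent ball and its reflection through~$q$ together give a nonnegative contribution. The rest of~$B_\eta(q)$ contributes at least~$-C\int_0^\eta(r/\eta)r^{-1-s}\,dr\ge-C\eta^{-s}$. The contribution from outside~$B_\eta(q)$ is
$$\frac{\sigma\eta^{-s}}s-2\int_{E\setminus B_\eta(q)}K(q-y)\,dy\ge\frac{\sigma\eta^{-s}}s-C\eta^{-s}-C-2V(q_n),$$
where the last three terms come from the three sets in~\eqref{thin}. By~\eqref{UV}, $2V(q_n)\le\sigma/s+C$. Hence
$$H\ge\sigma\,\frac{\eta^{-s}-1}s-C_2\eta^{-s}\ge\sigma\log\frac1\eta-C_2\eta^{-s},$$
with~$C_2$ depending only on~$n$. Choose~$\eta$ with~$\sigma\log(1/\eta)>2C_2$, and then~$s$ so small that also~$\eta^{-s}\le2$. This contradicts~\eqref{EL}, which proves~\eqref{noneck2} and Theorem~\ref{T2}.\qed

\section{Proof of Theorem~\ref{T3}}\label{S3}

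\subsection*{The first critical width}

If~$M>M_c$, then~$2U(x)-h|x'|^{-s}$ is bounded above by a negative constant near~$\partial B'\times\{0\}$. By~\eqref{J} and~\eqref{ring}, a short and sufficiently thin ring~$R_\lambda$ has~$J(R_\lambda)<0$. Thus~$M_1\le M_c$ for all~$n$ and~$s$.

Now let~$n\ge3$, $s\ge\frac12$ and~$M=M_c$. Constants depend only on~$n$. We prove that, for~$s$ close to~$1$,
\begin{equation}\label{only}
E_0\cup\Omega\text{ is the only minimizer for }M=M_c.
\end{equation}
This gives~$M_1=M_c$. By~\eqref{gamma},
\begin{equation}\label{gamma1}
\lim_{s\to1}(1-s)\gamma=\frac{n-2}2.
\end{equation}
In view of~\eqref{Mc}, $M\to0$ as~$s\to1$, and~$h\le CM^{-s}$. We assume that~$M\le1$.

Take a minimizer and put
$$w:=1-\rho,\qquad X:=\int_0^Mw\min\{w,M\}\,dt.$$
We have~$U\ge0$, $2U(e_1)=h$ and~$|\nabla_{x'}U(x',0)|\le CM^{-1-s}$. Together with~\eqref{U}, this gives
$$2U(x)\ge h-CM^{-1-s}\min\{1-|x'|,M\}\qquad\text{in }Q.$$
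Since~$d\ge2$ and~$M,w\le1$, we also have
$$\int_{\{\rho<|x'|<1\}}(|x'|^{-s}-1)\,dx'\le Cw^2\le CM^{-1}w\min\{w,M\}.$$
Inserting these bounds in~\eqref{J}, we obtain
\begin{equation}\label{JX}
0\ge J(A)\ge2\cI(A)-CM^{-1-s}X.
\end{equation}

We next bound~$\cI(A)$ from below. The function
\begin{equation}\label{Phi}
\Phi(p):=\frac{p^2}{1+p},\qquad p\ge0,
\end{equation}
is convex and increasing, and~$\Phi(p)\le\min\{p,p^2\}\le2\Phi(p)$. Let~$v:=\min\{w,\frac12\}$, which is nonincreasing on~$[0,\infty)$ and vanishes on~$[M,\infty)$. For~$t,\tau\in(0,M)$ put~$\delta(t,\tau):=v(t)-v(t+\tau)$. The points~$x=(x',t)$ and~$y=(y',t+\tau)$ contribute to~$\cI(A)$ whenever
$$1-v(t)<|x'|<|y'|<1-v(t)+\delta.$$
The inner half of this annulus has measure at least~$c\delta$. For each~$x'$ in it, the admissible~$y'$ with~$|y'-x'|\le2\tau$ fill a set of measure at least~$c\tau^{d-1}\min\{\delta,\tau\}$, on which~$K(x-y)\ge c\tau^{-d-1-s}$. Hence
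$$\cI(A)\ge c\int_0^M\tau^{-s}\int_0^M\Phi\Big(\frac{\delta(t,\tau)}\tau\Big)\,dt\,d\tau.$$
Fix~$r\in(0,M)$. For~$\tau<r$ we have~$\int_0^M\delta(t,\tau)\,dt=\int_0^\tau v\ge\tau v(r)$. By Jensen's inequality and~$v\ge w/2$,
$$\cI(A)\ge c\,\frac{r^{1-s}}{1-s}\,M\,\Phi\Big(\frac{v(r)}M\Big)\ge\frac{c\,r^{1-s}}{(1-s)M}\,w(r)\min\{w(r),M\}.$$
Multiplying by~$r^{s-1}$ and integrating over~$(0,M)$, we find
$$\cI(A)\ge\frac c{1-s}\,M^{-1-s}X.$$
For~$s$ close to~$1$, this and~\eqref{JX} give~$X=0$, which proves~\eqref{only}.

After dilation by~$1/M_c$ about~$e_1$, the cylinder increases to a half-space as~$M_c\to0$. By dominated convergence, $M_c^sU(e_1)/\kappa\to1$, that is~$\gamma M_c^s\to1$. The first limit in~\eqref{lim1} now follows from~\eqref{gamma1} and~$(1-s)^{1/s-1}\to1$.

\subsection*{The second critical width}

Here~$n\ge2$. We use three known facts. The first two concern sets contained in a fixed ball.
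\begin{itemize}
\item If~$F$ has finite perimeter, then~$(1-s)P_s(F)\to\omega\Per(F)$ as~$s\to1$, see~\cite{Dav}.
\item If~$s_k\to1$ and~$F_k\to F$ in~$L^1$, then~$\liminf(1-s_k)P_{s_k}(F_k)\ge\omega\Per(F)$, see~\cite{ADM}.
\item If~$E$ minimizes~$P_s(\cdot\,;B_r(q))$ and~$q\in\partial E$, then
\begin{equation}\label{dens}
\min\{|E\cap B_r(q)|,\,|B_r(q)\setminus E|\}\ge cr^n,
\end{equation}
see~\cite[Theorem~4.1]{CRS}. The constant~$c=c(n,s)>0$ is uniform as~$s\to1$, see~\cite{CV}.
\end{itemize}
Fix~$M$, let~$Y:=\Omega\cap\{M<|x_n|<M+1\}$ and define, for~$D\subset Q$,
$$\cE_M^{\rm cl}(D):=\Per(D\cup Y)-\Per(Y).$$
In this notation~$M_{\rm cl}=\inf\{M:\cE^{\rm cl}_M\ge0\}$. Testing with~$D=Q$ gives~$M_{\rm cl}\ge1/d$. We have
$$\cE(D)=P_s(D\cup Y)-P_s(Y)-2L(D,E_0\setminus Y).$$
The last term stays bounded as~$s\to1$. Indeed, it is controlled by~$C\int_Q{\rm dist}(x,E_0\setminus Y)^{-s}\,dx$, and this distance is at least the minimum of~$1$ and the distance to~$\partial B'\times\{\pm M\}$, a set of codimension two.

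Let~$s_k\to1$, and let~$D_k$ be corresponding minimizers, with profiles~$\rho_k$. By Helly's theorem a subsequence converges in~$L^1$ to a set~$D$, symmetric in~$x_n$. By the first two facts, $D$ minimizes~$\cE_M^{\rm cl}$.

Suppose that~$M_2(s_k)<M-a$ for all~$k$, with~$a>0$ and~$M<M_{\rm cl}$. By Theorem~\ref{T1}(iii), $D$ does not meet~$\{|x_n|<a\}$. Projecting vertically gives
$$\Per(D\cup Y;\{|x_n|\le M\})\ge2\omega=\Per(Y;\{|x_n|\le M\}).$$
So~$\min\cE_M^{\rm cl}\ge0$, against~$M<M_{\rm cl}$. Hence~$\liminf_{s\to1}M_2\ge M_{\rm cl}$.

Suppose instead that~$M_2(s_k)>M>M_{\rm cl}$ for all~$k$. Choose~$a\in(0,M)$ with~$\cE^{\rm cl}_{M-a}\ge0$. Remove the layer~$\{|x_n|\le a\}$ from~$D$ and translate the two halves until they meet, obtaining a set~$D'$. By symmetry no perimeter is created at the junction, so
$$0\le\cE_{M-a}^{\rm cl}(D')\le\cE^{\rm cl}_M(D)-\Per(D;\{|x_n|<a\})\le-\Per(D;\{|x_n|<a\}).$$
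Thus~$D\cap\{|x_n|<a\}$ is null, and~$\rho_k(0)\to0$. On the other hand~$\rho_k(0)>0$, so~$\rho_k(0)e_1$ is a boundary point of~$E_0\cup D_k$. This contradicts~\eqref{dens} with~$r=\frac12\min\{a,1\}$.

We conclude that~$M_2\to M_{\rm cl}>0$. Since~$M_1\to0$ when~$n\ge3$, we have~$M_1<M_2$ for~$s$ close to~$1$, and the proof is complete.\qed

\section{Proof of Theorem~\ref{T4}}\label{S4}

In this section constants depend on~$n$ and~$s$. If~$M<M_1$, then~$j(E_M)=M$. We therefore assume that~$M\ge M_1$. Since~$j(E_M)\le M$, the upper bound is needed only for large~$M$.

\subsection*{A splitting of the energy}

Let~$D\subset\{|x_n|<M\}$ be bounded, with vertical sections~$D_{x'}$ of length~$m(x')$. Assume that each~$(-M,M)\setminus D_{x'}$ is an interval, possibly empty. With the unitary Fourier transform,
$$P_s(D)=\frac12\int K(z)\,\|\chi_D(\cdot+z)-\chi_D\|_{L^2}^2\,dz=c_{n,s}\int|\xi|^s|\widehat\chi_D|^2\,d\xi.$$
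Replace~$z$ by~$z_ne_n$ inside the norm and use~$\int K(z',\tau)\,dz'=s\kappa|\tau|^{-1-s}$. This gives
$$c_{n,s}\int|\xi_n|^s|\widehat\chi_D|^2\,d\xi=s\kappa\int p_s(D_{x'})\,dx',$$
where~$p_s$ is the $s$-perimeter on the line. Subtracting~$2\int_DV$ turns the last integrand into~$p_s((-M,M)\setminus D_{x'})-p_s((-M,M))$. An interval of length~$a$ has~$p_s=2a^{1-s}/(s(1-s))$. Hence~$\cE(D)=\cA(D)-\cB(D)$, where
\begin{align*}
\cA(D)&:=c_{n,s}\int\big(|\xi|^s-|\xi_n|^s\big)|\widehat\chi_D|^2\,d\xi,\\
\cB(D)&:=\frac{2\kappa}{1-s}\int\big[(2M)^{1-s}-(2M-m(x'))^{1-s}\big]\,dx'.
\end{align*}
By concavity of~$t\mapsto t^{1-s}$,
\begin{equation}\label{B}
cM^{-s}|D|\le\cB(D)\le CM^{-s}|D|.
\end{equation}
Let~$D^\lambda:=\{(\lambda x',x_n):x\in D\}$. The function~$a\mapsto(a+\xi_n^2)^{s/2}-|\xi_n|^s$ is increasing, concave and zero at~$a=0$. Therefore
\begin{equation}\label{dil}
\cB(D^\lambda)=\lambda^d\cB(D),\qquad\cA(D^\lambda)\le\lambda^d\max\{1,\lambda^{-2}\}\,\cA(D).
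\end{equation}
Below, $g(x',\xi_n)$ denotes the Fourier transform, in the last variable only, of the characteristic function of the set under consideration.

\subsection*{The lower bound}

Fix a nonzero~$\phi\in C^\infty_c(B';[0,1])$. For~$0<\eta\le2M$ let~$D_\eta:=\{-M<x_n<-M+\eta\phi(x')\}$. For this set~$|g|\le\eta\phi$ and~$|\nabla_{x'}g|\le\eta|\nabla\phi|$. Moreover
$$|\xi|^s-|\xi_n|^s\le(1+|\xi'|^2)\min\{1,|\xi_n|^{s-2}\},$$
and the last factor is integrable on~$\R$. Plancherel's theorem in~$x'$ gives~$\cA(D_\eta)\le C\eta^2$. By~\eqref{B}, $\cE(D_\eta)\le C\eta^2-cM^{-s}\eta$. Since~$M\ge M_1$, we can take~$\eta$ to be a small multiple of~$M^{-s}$ and obtain
\begin{equation}\label{neg}
\min\cE\le-cM^{-2s}.
\end{equation}

From now on~$E_M=E_0\cup D$ is a minimizer and~$j:=j(E_M)$. Let~$\lambda>1$. Intersecting a bounded set with a convex set does not increase~$P_s$, see~\cite[Lemma~B.1]{FFMMM}. By minimality and~\eqref{dil},
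$$\cE(D)\le\cE(D^\lambda\cap\Omega)\le\cE(D^\lambda)+2\int_{D^\lambda\setminus\Omega}V
\le\lambda^d\cE(D)+4\omega(\lambda^d-1)\int_{\{0<t<M:\ \rho(t)>1/\lambda\}}V\,dt.$$
We divide by~$\lambda^d-1$ and let~$\lambda\downarrow1$, finding
$$-\cE(D)\le4\omega\int_{M-j}^MV\,dt\le Cj^{1-s}.$$
Together with~\eqref{neg}, this gives~$j\ge cM^{-2s/(1-s)}$.

\subsection*{The upper bound}

We first show that, for large~$M$,
\begin{equation}\label{small}
|D|\le CM^{-s},\qquad\cA(D)\le\cB(D)\le CM^{-2s}.
\end{equation}
The function~$g(\cdot,\xi_n)$ vanishes outside~$B'$, so~$|\widehat\chi_D(\xi)|^2\le C\|g(\cdot,\xi_n)\|_{L^2}^2$. Hence, for a small~$c_0>0$ and every~$\xi_n$, at least half of~$\int|\widehat\chi_D|^2\,d\xi'$ comes from~$\{|\xi'|\ge c_0\}$. On that set~$|\xi|^s-|\xi_n|^s\ge c$ if~$|\xi_n|\le1$. Therefore
\begin{align*}
\cA(D)&\ge c\int_{B'}\int_{-1}^1(1-|\xi_n|)\,|g|^2\,d\xi_n\,dx'\\
&=\frac c\pi\int_{B'}\iint_{D_{x'}\times D_{x'}}\frac{1-\cos(t-t')}{(t-t')^2}\,dt\,dt'\,dx'.
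\end{align*}
Each~$D_{x'}$ contains an interval of length~$m(x')/2$. So the inner double integral is at least~$c\,\Phi(m(x'))$, with~$\Phi$ as in~\eqref{Phi}. By Jensen's inequality, $\cE(D)\le0$ and~\eqref{B},
$$\frac{c|D|^2}{1+|D|}\le\cA(D)\le\cB(D)\le CM^{-s}|D|.$$
This proves~\eqref{small}. In particular~$j\le|D|/(2\omega)\le1$ for large~$M$.

We now shrink~$D$ and fill part of the gap at the wall with a ring. For~$\frac12<\lambda<1$, \eqref{dil} and~\eqref{small} give
\begin{equation}\label{cost}
\cE(D^\lambda)-\cE(D)\le C(1-\lambda)M^{-2s}.
\end{equation}
Let~$\ell:=\theta j$, with~$\theta\in(0,\frac12]$ to be chosen, and let~$R:=\Sigma_\lambda\cap\{M-\ell<x_n<M\}$. The set~$D^\lambda\cup E_0$ contains the disjoint sets~$\lambda\Omega\cap\{x_n>M-j\}$ and~$E_0\setminus\Omega$. Hence
\begin{equation}\label{gain}
\begin{split}
\cE(D^\lambda\cup R)-\cE(D^\lambda)&=P_s(R)-2L(R,D^\lambda\cup E_0)\\
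&\le P_s(R)-2L(R,\lambda\Omega)+2\kappa(j-\ell)^{-s}|R|-2\int_RU.
\end{split}
\end{equation}
The complement of~$R$ is the union of~$\lambda\Omega$, $\Sigma_\lambda\setminus R$ and~$\Omega^c$. By Lemma~\ref{cal} and~\eqref{ring},
$$P_s(R)-2L(R,\lambda\Omega)=2L(R,\Sigma_\lambda\setminus R)-\big(P_s(R)-2L(R,\Omega^c)\big)\le h\lambda^{-s}|R|+o(1-\lambda).$$
By minimality, the left-hand sides of~\eqref{cost} and~\eqref{gain} have a nonnegative sum. We divide this sum by~$\omega(1-\lambda^d)=|R|/\ell$ and let~$\lambda\uparrow1$. By Fatou's lemma and the bound~$2U(e_1+te_n)\ge\kappa(M-t)^{-s}$ from~\eqref{U},
$$0\le CM^{-2s}+h\ell+2\kappa\ell(j-\ell)^{-s}-\kappa\ell^{1-s}.$$
Since~$j\le1$ and~$\theta\le\frac12$, this gives
$$\big(\kappa\theta^{1-s}-(h+4\kappa)\theta\big)\,j^{1-s}\le CM^{-2s}.$$
The coefficient on the left is positive for a small~$\theta=\theta(n,s)$. Thus~$j\le CM^{-2s/(1-s)}$.\qed

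\section{Further remarks on Theorems~\ref{T2} and~\ref{T3}}\label{S5}

By the generic uniqueness theorem~\cite[Theorem~1.1]{DFV}, the minimizer is unique for all but countably many~$M$. Whether~$M_1$ is one of the exceptions depends on the regime.

\begin{proposition}\label{P}
If~$n=2$ or~$s<s_0(n)$, then for~$M=M_1$ both~$E_0\cup\Omega$ and a set with~$\rho(0)=0$ are minimizers. In this case~$|\Omega\setminus E_M|\ge c(n,s)>0$ for all~$M>M_1$.

If~$n\ge3$ and~$s>s_1(n)$, then~$E_0\cup\Omega$ is the only minimizer for~$M=M_1$, and~$|\Omega\setminus E_M|\to0$ as~$M\downarrow M_1$.
\end{proposition}

So the filled cylinder breaks abruptly in the setting of Theorem~\ref{T2}, while it leaves the wall continuously in that of Theorem~\ref{T3}.

\begin{proof}[Proof of Proposition~\ref{P}]
Write~$J_M$ for the last expression in~\eqref{EJ}, now considered on all subsets of~$Z:=B'\times(-M_1-1,M_1+1)$. For~$M\le M_1+1$, the set~$A_M:=\Omega\setminus E_M$ minimizes~$J_M$ in this class. On sets of finite $s$-perimeter, $|J_M-J_{M_1}|$ is at most twice the interaction of~$Z$ with the part of~$\Omega^c$ where~$|x_n|$ lies between~$M$ and~$M_1$. This tends to zero as~$M\to M_1$.

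Letting~$M\uparrow M_1$, we get~$J_{M_1}\ge0$, so~$E_0\cup\Omega$ is a minimizer for~$M=M_1$. Along a sequence~$M\downarrow M_1$, the sets~$A_M$ decrease to a set~$A_*$, by~\eqref{mono}. By Fatou's lemma, $A_*$ minimizes~$J_{M_1}$.

In the second case of the proposition, \eqref{only} gives uniqueness. Hence~$A_*$ is null and~$|A_M|\to0$.

In the first case, for~$M>M_1=M_2$ a neighborhood of the origin lies outside~$E_M$. So~$\partial E_M$ meets the axis at some point~$q$, and~\eqref{dens} in~$B_1(q)$ gives~$|A_M|\ge c$. Thus~$|A_*|\ge c$, and the corresponding profile has~$\rho(0)<1$. Necks are excluded at~$M=M_1$ by~\eqref{noneck} and~\eqref{order}, or by~\eqref{noneck2}. Therefore~$\rho(0)=0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ADM} L. Ambrosio, G. De Philippis, L. Martinazzi, \emph{Gamma-convergence of nonlocal perimeter functionals}, Manuscripta Math. 134 (2011).

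\bibitem{BLV} C. Bucur, L. Lombardini, E. Valdinoci, \emph{Complete stickiness of nonlocal minimal surfaces for small values of the fractional parameter}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019).

\bibitem{Cab} X. Cabr\'e, \emph{Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory}, Ann. Mat. Pura Appl. 199 (2020).

\bibitem{CCM} X. Cabr\'e, G. Csat\'o, A. Mas, \emph{Existence and symmetry of periodic nonlocal-CMC surfaces via variational methods}, arXiv:2210.15590.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010).

\bibitem{CV} L. Caffarelli, E. Valdinoci, \emph{Uniform estimates and limiting arguments for nonlocal minimal surfaces}, Calc. Var. Partial Differential Equations 41 (2011).

\bibitem{Dav} J. D\'avila, \emph{On an open question about functions of bounded variation}, Calc. Var. Partial Differential Equations 15 (2002).

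\bibitem{DPW} J. D\'avila, M. del Pino, J. Wei, \emph{Nonlocal $s$-minimal surfaces and Lawson cones}, J. Differential Geom. 109 (2018).

\bibitem{DPPP} L. De Luca, G. Palatucci, M. Piccinini, M. Ponsiglione, \emph{Asymptotics of fractional perimeters and first-order selection of minimizers with prescribed exterior datum}, arXiv:2611.36066.

\bibitem{DFV} S. Dipierro, X. Fern\'andez-Real, E. Valdinoci, \emph{Nonlocal minimal surfaces are generically unique, and smooth in one extra dimension}, arXiv:2607.07154.

\bibitem{DOV} S. Dipierro, F. Onoue, E. Valdinoci, \emph{(Dis)connectedness of nonlocal minimal surfaces in a cylinder and a stickiness property}, Proc. Amer. Math. Soc. 150 (2022); arXiv:2010.00798.

\bibitem{DSaV} S. Dipierro, R. Sabbatini, E. Valdinoci, \emph{Geometry of ground states in the long-range Ising model}, arXiv:2611.30604.

\bibitem{DSV17} S. Dipierro, O. Savin, E. Valdinoci, \emph{Boundary behavior of nonlocal minimal surfaces}, J. Funct. Anal. 272 (2017).

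\bibitem{DSV20} S. Dipierro, O. Savin, E. Valdinoci, \emph{Nonlocal minimal graphs in the plane are generically sticky}, Comm. Math. Phys. 376 (2020).

\bibitem{DSV26} S. Dipierro, O. Savin, E. Valdinoci, \emph{Regularity of the trace of nonlocal minimal graphs}, arXiv:2601.20484.

\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot, M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015).

\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Lom} L. Lombardini, \emph{Approximation of sets of finite fractional perimeter by smooth sets and comparison of local and global $s$-minimal surfaces}, Interfaces Free Bound. 20 (2018).

\bibitem{Ono} F. Onoue, \emph{On the shape of hypersurfaces with boundary which have zero fractional mean curvature}, arXiv:2310.11567.

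\bibitem{Pag} V. Pagliari, \emph{Halfspaces minimise nonlocal perimeter: a proof via calibrations}, Ann. Mat. Pura Appl. 199 (2020).

\bibitem{RS} X. Ros-Oton, J. Serra, \emph{The Pohozaev identity for the fractional Laplacian}, Arch. Ration. Mech. Anal. 213 (2014).

\end{thebibliography}
\end{document}
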